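# Interpolation and Beth Definability in Arbitrary Extensions of Semiconic Idempotent Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fussner and Galatos proved that rigid conjunctive semiconic idempotent residuated lattices have the strong amalgamation property. We drop both hypotheses and give necessary and sufficient conditions for an arbitrary variety of semiconic idempotent residuated lattices to have amalgamation, strong amalgamation, or Craig interpolation. In the commutative case these conditions yield a parametrization of all such varieties. Exactly 347 distributive commutative varieties have amalgamation; of these, 104 have strong amalgamation and 85 have Craig interpolation. Without distributivity, continuum many commutative varieties have all three properties. This settles a problem of Fussner, Metcalfe, and Santschi.

## 1. Introduction

Semiconic idempotent logic $\mathbf{sCI}$ is a substructural logic whose extensions include positive intuitionistic logic and the semilinear idempotent logics. Fussner and Galatos describe its algebraic models in [FG1], and show in [FG2] that $\mathbf{sCI}$ lacks deductive interpolation. The main theorem of [FG2] is that two further hypotheses restore it: the variety $\mathcal R$ of *rigid* and *conjunctive* models has the strong amalgamation property. The logic of $\mathcal R$ therefore has deductive interpolation and the projective Beth property, and several subvarieties are treated by the same method. This leaves open exactly which extensions of $\mathbf{sCI}$ have these properties.

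Complete answers are known in two regions. Maksimova [Mak] showed that exactly four varieties of Brouwerian algebras have amalgamation. Fussner, Metcalfe, and Santschi [FMS] showed that exactly sixty varieties of commutative idempotent semilinear residuated lattices have it, while continuum many noncommutative ones do. They left open whether the number in the commutative idempotent case remains finite without semilinearity. Relatedly, Fussner and Santschi [FS1] found continuum many axiomatic extensions of $\mathbf{FL_e}$ with deductive interpolation, but none of these has Craig interpolation.

We prove the following.

- We characterize amalgamation (Theorem 4.4), strong amalgamation (Theorem 5.3), and Craig interpolation (Theorem 5.4) for **every** variety of semiconic idempotent residuated lattices. The main theorem of [FG2] is a special case, and $\mathcal R$ turns out not to be maximal.
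- We parametrize the commutative varieties with these properties (Theorem 6.1) and list the distributive ones (Theorem 6.4). The lists include Maksimova's four varieties and the sixty of [FMS].
- We construct continuum many commutative varieties with all three properties (Theorem 6.7). This answers the question of [FMS] in the negative. It also gives continuum many extensions of $\mathbf{FL_e}$ with Craig interpolation, even with contraction and mingle.

The general characterizations are criteria rather than lists. They reduce each question to conditions on three-generated chains and on the classes of blocks that occur. We make the chain condition explicit for rigid varieties, but leave it as an amalgamation test for the others. The possible classes of positive blocks are listed only in the distributive case; in general there are continuum many.

We rely on the structure theory of [FG1, FG2], the transfer theorem of [FM], and the use of essential extensions in [FS2]. Lemma 6.2 and the choice of filters in Theorem 5.4 adapt arguments of Maksimova (see [GM]). Theorem 6.7 combines Henson's method of forbidding an antichain of structures [Hen] with Day's doubling construction [Day]. Abogatma and Truss [AT] obtained uncountably many countable homogeneous lattices, but we need amalgamation classes that are also closed under ultraproducts.

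**Outline of the paper.** Section 2 recalls the background. Section 3 introduces frames, splices, and block classes. Section 4 treats amalgamation, and Section 5 treats Beth definability and Craig interpolation. Section 6 applies these results to commutative varieties.

## 2. Semiconic idempotent logic and its models

### 2.1. Interpolation and amalgamation

In a residuated lattice, put $x^r=x\backslash 1$, $x^\ell=1/x$, and
$$x^\star=x^\ell\wedge x^r,\qquad \gamma(x)=x^{\ell r}\wedge x^{r\ell},\qquad t(x)=1\wedge x\wedge x^{\ell\ell}\wedge x^{rr}.$$
An element is *positive* if it is $\ge1$, *negative* if it is $\le 1$, and *central* if it commutes with every element. A *conic algebra* is an idempotent residuated lattice in which each element is positive or negative. Conic algebras generate a variety $\mathcal S$, whose subvarieties correspond to the axiomatic extensions of $\mathbf{sCI}$.

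**Throughout, $\mathcal V$ is a subvariety of $\mathcal S$, and $\mathcal K$ is the class of its finitely subdirectly irreducible (FSI) members, including the trivial ones.** We write $\langle X\rangle$ for the subalgebra generated by $X$.

By [FG1], $\mathcal S$ has the congruence extension property (CEP), and $\mathcal K$ consists of the conic members of $\mathcal V$ in which $1$ is join irreducible. Congruences correspond to *congruence filters*, that is, lattice filters that contain $1$ and are closed under $t$. The congruence filter generated by $Y$ is the lattice filter generated by $1$ and the elements $t^n(y)$, $y\in Y$. The product of two negative elements is their meet.

A *V-formation* $(A,B,C)$ consists of algebras $B,C$ with a common subalgebra $A$. An *amalgam* is a pair of embeddings of $B$ and $C$ into one algebra that agree on $A$. It is *strong* if the images meet only in the image of $A$. We write AP and SAP for the amalgamation and strong amalgamation properties, and ES for surjectivity of epimorphisms. We use the following facts, all recalled in [FG2, Sections 2 and 5].

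- The logic of $\mathcal V$ has deductive interpolation iff $\mathcal V$ has AP.
- SAP is equivalent to AP together with ES. It implies the projective Beth property, which implies ES. Thus the logic has both deductive interpolation and the projective Beth property iff $\mathcal V$ has SAP.
- $\mathcal V$ has ES iff no member of $\mathcal K$ has a proper epic subalgebra [Cam].

We say that $\mathcal V$ has the *Craig interpolation property* (CIP) if, whenever $\alpha\le\beta$ is valid in $\mathcal V$, so is $\alpha\le\delta\le\beta$ for some term $\delta$ in the variables common to $\alpha$ and $\beta$.

The four *Maksimova varieties* are the varieties of Brouwerian algebras with AP: the trivial variety, generalized Boolean algebras, semilinear Brouwerian algebras, and all Brouwerian algebras. All four have SAP and CIP [Mak, GM].

An extension $B$ of $A$ is *essential* if every nontrivial congruence of $B$ is nontrivial on $A$. By the CEP, every intermediate algebra is then essential over $A$. We call $(A,B,C)$ *essential* if $B$ is essential over $A$.

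**Lemma 2.1** (cf. [FS2]). *If $\mathcal V$ has AP, then every essential V-formation in $\mathcal K$ has an amalgam in $\mathcal K$. Conversely, $\mathcal V$ has AP if every essential V-formation of finitely generated members of $\mathcal K$ has an amalgam in $\mathcal V$.*

*Proof.* By [FM, Corollary 3.5], AP is equivalent to each of the following:

1. For every $(A,B,C)$ in $\mathcal K$ there are a homomorphism of $B$ and an embedding of $C$ into some member of $\mathcal K$ that agree on $A$.
2. Every V-formation of finitely generated members of $\mathcal K$ has an amalgam in $\mathcal V$.

The first claim follows from (1). For the second, factor $B$ by a congruence maximal among those trivial on $A$. The quotient is essential over $A$, and it is FSI because $A$ is. Amalgamating it with $C$ gives homomorphisms from $B$ and $C$ that agree on $A$, the second being injective. Exchange the roles of $B$ and $C$ and take a product to obtain (2). ∎

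### 2.2. Skeletons and blocks

The following facts about a conic algebra $A$ are from [FG1]; see [FG2, Section 3].

**(D1)** The *skeleton* $S(A)=\gamma[A]$ is a totally ordered subalgebra whose elements are comparable with all elements of $A$. The poset $A$ is the ordinal sum of the *blocks* $A_s=\gamma^{-1}(s)$, $s\in S(A)$. The top of $A_s$ is $s$, and $x^\ell=s^\ell$, $x^r=s^r$ for $x\in A_s$.

**(D2)** If $s$ is not central, then $A_s=\{s\}$. If $s\le1$, then $A_s$ is a Brouwerian algebra with implication $(x\backslash y)\wedge s$. If $s>1$, then $A_s$ is a *prelattice*: a join semilattice $P$ with top that becomes a lattice $P^\bot$ when a bottom is adjoined. A prelattice is *proper* if it is not a lattice. If $A_s$ is proper, then $s$ has a lower cover $s^\downarrow$ in $S(A)$, and $s^\downarrow$ is the meet of any two elements of $A_s$ without a lower bound in $A_s$.

**(D3)** An idempotent residuated chain on which $\gamma$ is the identity, together with any blocks obeying (D2), determines a conic algebra with this skeleton and these blocks.

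**(D4)** An embedding $A\to B$ amounts to an embedding $e$ of skeletons and embeddings $A_s\to B_{e(s)}$, such that $e(s^\downarrow)$ is the lower cover of $e(s)$ in $S(B)$ whenever $A_s$ is proper. Here an embedding of prelattices means an embedding of the bounded lattices $P^\bot\to Q^\bot$.

**(D5)** If $x\not\le y$ in $A_s$, then $x\backslash y\in A_s\setminus\{s\}$ for $s\le1$, and $x\backslash y=s^r$ for $s>1$. If $1\le u<s$ in $S(A)$, then $s\backslash u=s^r$.

We call $A_1$ the *unit block*; it is a subalgebra. For $s\ne1$, (D4) shows that a sub-block $P\le A_s$ generates $P\cup\langle s,s^\downarrow\rangle$ if $P$ is proper, and $P\cup\langle s\rangle$ otherwise. Likewise, a finitely generated conic algebra has a finitely generated skeleton and only finitely many nontrivial blocks.

A central $s\in S(A)$ satisfies $s^\ell=s^r=s^\star$, and hence $s^{\star\star}=\gamma(s)=s$. If also $s\le1$, it follows that $t(y)=y$ for all $y\in A_s$. With (D5), this gives:

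**(D6)** If $s\le1$ is central and $G$ is a filter of $A_s$, then ${\uparrow}G$ is a congruence filter of $A$. The quotient map identifies $A_s/G$ with the unit block of $A/{\uparrow}G$.

The variety $\mathcal V$ is *rigid* if the skeletons of its conic members satisfy $x^{\star\star}=x$. It is *conjunctive* if they have no proper blocks.

### 2.3. Layers

We recall the description of idempotent residuated chains in [FG2, Section 4]. Such a chain is partitioned into *layers*. A central element forms a layer by itself. Every other layer consists of one positive and one negative element, which form a left-zero or a right-zero semigroup. Thus there are four *kinds* of layer other than $\{1\}$.

The layers are linearly ordered, with $\{1\}$ on top. We write $\preceq$ for the resulting total preorder and $\prec$ for its strict part. It agrees with $\le$ on negative elements and with $\ge$ on positive elements. Moreover:

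- for $x<1$, $x^\star$ is the $\preceq$-least positive $y$ with $x\prec y$;
- for $x>1$, $x^\star$ is the $\preceq$-greatest negative $y$ with $y\prec x$.

A chain is determined by its ordered set of layers and their kinds, and every such ordered set in which these extrema exist arises from a chain. The subalgebras are the unions of layers that contain $1$ and are closed under $^\star$. In particular, a union of subalgebras is a subalgebra.

Finally, in any conic algebra,
$$x>1>y\ \text{ and }\ \gamma(x)\prec\gamma(y)\quad\Longrightarrow\quad xy=x.\tag{2.1}$$

## 3. Frames and block classes

### 3.1. Splicing frames

A *frame* is a conic algebra whose unit block has at most two elements and whose other blocks are trivial. Frames are chains. The subframes of a conic algebra $A$ are the subalgebras of $S(A)$, possibly with one element $z\in A_1\setminus\{1\}$ adjoined.

For $y\ne1$ in a frame $F$, define the *outer* and *inner* parts
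$$O(F,y)=\{v:v\preceq y\}\cup\langle y\rangle,\qquad I(F,y)=\{v:y\preceq v\}\cup\langle y\rangle .$$

**Lemma 3.1.**
1. *$O(F,y)$ and $I(F,y)$ are subalgebras. Hence, if $v\in\langle x\rangle$ and $y$ lies $\preceq$-between $x$ and $v$, then $v\in\langle y\rangle$.*
2. *$O(F,y)$ is essential over $\langle y\rangle$.*
3. *If $y>1$ is central, then $v\preceq y$ for all $v\in\langle y\rangle\setminus\{1\}$.*

*Proof.* Suppose $v\preceq y\prec v^\star$. Then $v$ is negative and no positive $x$ satisfies $v\prec x\preceq y$. So the layer of $y$ contains a negative element $w$, and $v^\star=w^\star\in\langle y\rangle$. Dually, if $v^\star\prec y\preceq v$, then $v^\star=w^\star$ for a positive $w$ in the layer of $y$. This proves (1). It also proves (3), since the first situation cannot occur when $y>1$ is central.

For (2), a nontrivial congruence identifies some $v<1$ with $1$. If $v\notin\langle y\rangle$, then $v\prec y$. Hence $v\le y<1$ or $v\le y^\star<1$, and the congruence is nontrivial on $\langle y\rangle$. ∎

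Let $F$ and $F'$ be frames with a common subalgebra $\langle y\rangle$, where $y\neq1$. Their *splice* $F*_yF'$ consists of the layers of $F$ up to and including that of $y$, followed by the layers of $F'$ strictly above it.

**Lemma 3.2.** *The splice $F*_yF'$ is a frame, and it is the union of its subalgebras $O(F,y)$ and $I(F',y)$. It embeds into every conic amalgam of these two algebras over $\langle y\rangle$.*

*Proof.* The preceding proof shows that whenever $^\star$ crosses the layer of $y$, its value is $w^\star$ for some $w$ in that layer. These values are the same in $F$ and $F'$. So the extrema of Section 2.3 exist in the splice, and they agree with those of $F$ on $O(F,y)$ and with those of $F'$ on $I(F',y)$. Any element moved by $\gamma$ belongs to the unit block of $F'$, so the splice is a frame.

In a conic amalgam, the images of the two parts lie in one subframe. Their union is therefore a subalgebra, and it has the same layers, in the same order, as the splice. ∎

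### 3.2. Block classes

The *type* of a skeleton element $s\ne1$ is the isomorphism type of the pointed algebra $(\langle s\rangle,s)$. For each type $p$ occurring in $\mathcal K$, let $\mathcal B_p$ be the class of isomorphic copies of the blocks $A_s$, where $A\in\mathcal K$ and $s$ has type $p$. This is a class of Brouwerian algebras or of prelattices, according to the sign of $s$. It is closed under subalgebras.

**Lemma 3.3.** *Let $h\colon A\to D$ be a homomorphism of conic algebras, and let $s\in S(A)$ satisfy $h(s)\ne1$. Then $h$ embeds $A_s$ into $D_{h(s)}$, and $h(u)<h(s)$ whenever $1\le u<s$ in $S(A)$. Also, a conic algebra with trivial unit block is essential over its skeleton.*

*Proof.* The map $h$ commutes with $\gamma$. By (D5), each relevant residual $x\backslash y$ or $s\backslash u$ is sent strictly below $1$, which gives the required non-inequalities. Meets falling outside $A_s$ are sent to $h(s^\downarrow)$, which lies outside $D_{h(s)}$. For the last claim, a congruence that identifies some $x<1$ with $1$ also identifies $\gamma(x)<1$ with $1$. ∎

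A *realization* of $P\in\mathcal B_p$ is an algebra $E\in\mathcal K$ with an element $s$ of type $p$ such that $E_s=P$, $E=\langle P\rangle$, and $E$ is essential over $\langle s\rangle$.

**Lemma 3.4.** *Every $P\in\mathcal B_p$ has a realization. If $\mathcal V$ has AP and $(P,Q,R)$ is a V-formation in $\mathcal B_p$, then $P$ generates the same subalgebra, up to an isomorphism fixing $P$, in any realizations of $Q$ and $R$.*

*Proof.* Take a member of $\mathcal K$ having $P$ as the block of an element $s$ of type $p$. Factor $\langle P\rangle$ by a congruence maximal among those trivial on $\langle s\rangle$. By Lemma 3.3, the quotient is a realization.

The second claim is clear unless $P$ is proper. In that case, amalgamate the two realizations over $\langle s\rangle$ in $\mathcal K$. Both elements $s^\downarrow$ are sent to the lower cover of $s$, so the two skeletons $\langle s,s^\downarrow\rangle$ are isomorphic over $s$. Apply (D4). ∎

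## 4. Amalgamation

### 4.1. The characterization

Consider the following conditions on $\mathcal V$.

- **(A1) Locality.** An FSI member of $\mathcal S$ belongs to $\mathcal V$ whenever its two-generated subframes, and the subalgebras generated by its individual blocks, belong to $\mathcal V$.
- **(A2) Frames.** Every essential V-formation of three-generated frames in $\mathcal V$ has an amalgam in $\mathcal K$.
- **(A3) Covers.** If $A\in\mathcal K$ and $A_s$ is proper, then every embedding of $\langle s,s^\downarrow\rangle$ into a member of $\mathcal K$ sends $s^\downarrow$ to the lower cover, in the skeleton, of the image of $s$.
- **(A4) Blocks.** The Brouwerian members of $\mathcal V$ form a Maksimova variety, and every class $\mathcal B_p$ has AP.

**Lemma 4.1.** *If $\mathcal V$ has AP, then it satisfies (A1)–(A4).*

*Proof.* We use Lemma 2.1 throughout. It gives (A2) at once. With Lemmas 3.1(2) and 3.2, it also shows that the frames in $\mathcal V$ are closed under splicing.

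(A1) Let $A$ satisfy the hypothesis. We may assume that $A$ is finitely generated. A subframe generated by $x_1\preceq\dots\preceq x_n\prec1$, with $n\ge3$, is the splice of $\langle x_1,\dots,x_{n-1}\rangle$ and $\langle x_{n-1},x_n\rangle$ at $x_{n-1}$. By induction, all subframes of $A$ lie in $\mathcal V$.

If $A_1$ contains some $z\ne1$, then $S(A)\cup\{z\}$ is essential over $\{z,1\}$. Amalgamate it with $A_1$ over $\{z,1\}$. By (D4), $S(A)\cup A_1$ embeds into the amalgam, and so lies in $\mathcal V$.

Now restore the other nontrivial blocks one at a time. Suppose that a subalgebra $A'\supseteq S(A)$ lies in $\mathcal V$ and has trivial block at $s\neq 1$. The algebra $\langle A_s\rangle$ is essential over its skeleton by Lemma 3.3. Amalgamate it with $A'$ over that skeleton. By (D4), $A'\cup A_s$ embeds into the amalgam. After finitely many steps we obtain $A\in\mathcal V$.

(A3) Suppose that $\langle s,s^\downarrow\rangle\le C\in\mathcal K$. Amalgamate $\langle A_s\rangle$ and $C$ over $\langle s,s^\downarrow\rangle$ in some $D\in\mathcal K$. In $D$, the element $s^\downarrow$ is a meet of two elements of $D_s$ and lies outside $D_s$. So it is the lower cover of $s$ in $S(D)$, and hence in $S(C)$.

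(A4) An essential V-formation of FSI Brouwerian members of $\mathcal V$ is amalgamated by the unit block of any amalgam in $\mathcal K$. So the Brouwerian members of $\mathcal V$ have AP. Given $(P,Q,R)$ in $\mathcal B_p$, amalgamate realizations of $Q$ and $R$ over $\langle P\rangle$, using Lemma 3.4. The block at $s$ of the result is an amalgam in $\mathcal B_p$. ∎

**Lemma 4.2.** *Assume (A1) and (A2). Then every essential V-formation $(A,B,C)$ of finitely generated frames in $\mathcal V$ has an amalgam that is a frame in $\mathcal V$ and is the union of the images of $B$ and $C$.*

*Proof.* It suffices to find an amalgam in $\mathcal K$. Indeed, by (D6) and essentiality the unit block of $B$ lies in $A$, so the union of the two images is a subframe. This union is essential over $C$, since a congruence that is nontrivial on $B$ is nontrivial on $A$.

First, the frames in $\mathcal V$ are closed under splicing. A two-generated subalgebra of $F*_yF'$ either lies in one of the two parts, or lies in $\langle u,y\rangle*_y\langle y,v\rangle$ for some $u\preceq y\preceq v$. The latter splice is in $\mathcal V$ by (A2) and Lemmas 3.1(2) and 3.2. Now apply (A1).

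Next, we may adjoin the generators of $C$ one at a time, by the essentiality just noted. We may do the same for $B$, since intermediate extensions are essential. So assume that $B=A\cup\langle b\rangle$ and $C=A\cup\langle c\rangle$ with $b,c\notin A$. Then $A$ is nontrivial, say generated by $a_1\preceq\dots\preceq a_k\prec1$.

Suppose that $b\prec a_i$ in $B$ and $a_i\prec c$ in $C$ for some $i$. By Lemma 3.1(1), $I(B,a_i)=I(A,a_i)$ and $O(C,a_i)=O(A,a_i)$. Hence $B*_{a_i}C$ is an amalgam. The case $c\prec a_i\prec b$ is symmetric.

Otherwise $b$ and $c$ occupy the same position among the $a_i$. Let $a$ be the last generator below them and $a'$ the first above them. One of these may be absent, and is then omitted from the following expressions. Put
$$A'=\langle a,a'\rangle,\qquad B'=\langle a,b,a'\rangle,\qquad C'=\langle a,c,a'\rangle.$$
If $a'$ is present, then $B'$ is essential over $A'$ by Lemma 3.1(2). If it is absent, extend a nontrivial congruence of $B'$ to $B$. The extension is nontrivial on $A=O(A,a)$, and hence on $\langle a\rangle=A'$. So $B'$ is essential over $A'$ in either case.

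By (A2), $(A',B',C')$ has an amalgam $D'$, which we may take to be a frame. By Lemma 3.1(1),
$$B=(A*_aB')*_{a'}A,\qquad C=(A*_aC')*_{a'}A.$$
Thus $(A*_aD')*_{a'}A$ is the required amalgam. ∎

**Lemma 4.3.** *Assume (A1)–(A4). Then every essential V-formation $(A,B,C)$ of finitely generated members of $\mathcal K$ has an amalgam $D\in\mathcal K$. For a given $s\in S(A)\setminus\{1\}$ of type $p$, the block $D_s$ may be taken to be any prescribed amalgam of $(A_s,B_s,C_s)$ in $\mathcal B_p$.*

*Proof.* **Frames.** If $A_1$ is nontrivial, adjoin one element $z\in A_1\setminus\{1\}$ to each of the three skeletons. Otherwise $B_1$ is trivial by (D6), and we adjoin an element of $C_1\setminus\{1\}$ to $S(C)$ alone, if there is one. This gives a V-formation $(F_A,F_B,F_C)$ of finitely generated frames.

This V-formation is essential. In the first case, every nontrivial congruence of $F_B$ identifies $z$ with $1$. In the second, its extension to $B$ identifies some $a<1$ in $A$ with $1$, and hence also $\gamma(a)<1$. Let $F$ be an amalgam given by Lemma 4.2.

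**Blocks.** For $s\in S(F)\setminus\{1\}$ of type $p$, choose an amalgam $P_s\in\mathcal B_p$ of $(A_s,B_s,C_s)$. Here the block of an algebra not containing $s$ is read as $\{s\}$. All but finitely many $P_s$ can be chosen trivial.

By (D6), $B_1$ is essential over $A_1$. So (A4) and Lemma 2.1 give an FSI Brouwerian amalgam $P_1\in\mathcal V$ of $(A_1,B_1,C_1)$. We choose it trivial if $C_1$ is trivial.

**Covers.** For each proper $P_s$, choose a realization. Its skeleton $\langle s,u_s\rangle$, where $u_s=s^\downarrow$, is essential over $\langle s\rangle$. Amalgamate these finitely many skeletons with $F$ in succession, using Lemma 4.2, and call the resulting frame $F'$. By (A3), each $u_s$ is the lower cover of $s$ in $S(F')$.

Let $D$ have skeleton $S(F')$, blocks $P_s$ for $s\in S(F)$, and trivial blocks elsewhere. It exists by (D3), and it is FSI because $P_1$ is. Its subframes embed into $F'$. Each of its blocks generates $P_1$, a subframe, or a realization. Hence $D\in\mathcal V$ by (A1).

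Finally, the chosen embeddings of skeletons and blocks define embeddings of $B$ and $C$ into $D$, since (A3) supplies the cover condition in (D4). They agree on $A$. ∎

Lemmas 2.1, 4.1, and 4.3 give our first main result.

**Theorem 4.4.** *A variety of semiconic idempotent residuated lattices has the amalgamation property if and only if it satisfies (A1)–(A4).*

### 4.2. Rigid varieties

A nontrivial one-generated chain satisfying $x^{\star\star}=x$ is called *crownian*. By [FG2, Section 4], such a chain is generated by any of its nonidentity elements, and every chain satisfying $x^{\star\star}=x$ is a *nested sum* of crownian ones. The nested sum $X\boxplus Y$ is formed by placing the nonidentity layers of $X$ below those of $Y$.

A frame in a rigid variety is therefore a nested sum of crownian chains, possibly followed by the two-element Brouwerian algebra $\mathbf 2$. Its subalgebras are the subsums. For $X$ crownian and $Y$ crownian or $\mathbf 2$, write $X\lhd Y$ if $X\boxplus Y\in\mathcal V$.

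**Corollary 4.5.** *A rigid variety $\mathcal V$ has AP if and only if it satisfies (A1), (A4), and the following conditions.*
1. *The relation $\lhd$ is transitive.*
2. *If $X\lhd Z$ and $Y\lhd Z$, then $X\cong Y$, $X\lhd Y$, or $Y\lhd X$.*
3. *If $X$ is crownian and $\mathcal B_p$ contains a proper prelattice for the type $p$ of some element of $X$, then there is no crownian $Y$ with $X\lhd Y$.*

*Proof.* Every final segment of summands can be collapsed by a congruence. With Lemma 3.1(2), this shows that an extension of frames is essential iff each new summand lies below an old one.

In (3), the element $s$ of type $p$ is positive and central, so it forms the last nonidentity layer of $X$. A realization of a proper block at $s$ is essential over $X$, and therefore has $s^\downarrow=1$. Thus (3) is equivalent to (A3).

Under AP, (1) follows by splicing, and (2) by amalgamating $X\boxplus Z$ and $Y\boxplus Z$ over $Z$.

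Conversely, assume (A1), (1), and (2), and consider an essential V-formation $(A,B,C)$ of finite sums. Summands above all those of $A$ come only from $C$. Below each summand $Z$ of $A$, and above the preceding one, merge the new summands of $B$ and $C$ from the top down, as follows. The highest unplaced summands $X$ of $B$ and $Y$ of $C$ are both $\lhd$ the summand placed last, which initially is $Z$. By (2), we can either identify them or place next one that is a $\lhd$-successor of the other. When one list is exhausted, append the rest of the other.

Consecutive summands of the result are related by $\lhd$. By (1) and (A1), the result lies in $\mathcal V$. This proves (A2). ∎

For $\mathcal R$, the relation $X\lhd Y$ always holds, and the nontrivial block classes are all Brouwerian algebras and all lattices with top. Condition (A1) is clear, so we recover AP for $\mathcal R$. By (3), $\mathcal R$ is maximal among rigid varieties with AP.

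**Example 4.6.** The variety $\mathcal R$ is not maximal among all varieties with AP, or even with SAP. Let $W$ be the four-element chain whose layers are, in order, a negative layer, a left-zero layer, and $\{1\}$. It is simple and not rigid, and each nonidentity element generates it. By Jónsson's Lemma, $W$ is the only FSI member of $\mathcal R\vee\mathbb V(W)$ outside $\mathcal R$, up to isomorphism.

An essential V-formation involving $W$ has $A=B$, and the trivial subalgebra of $W$ is not epic. Since $\mathcal R$ has SAP, so does $\mathcal R\vee\mathbb V(W)$.

## 5. Beth definability and Craig interpolation

### 5.1. Positive rigidity

We call $\mathcal V$ *positively rigid* if it satisfies
$$(\gamma(x)\vee1)^{\star\star}=\gamma(x)\vee1,$$
that is, if $a^{\star\star}=a$ for all positive skeleton elements $a$. This half of rigidity is necessary for ES.

**Lemma 5.1.** *If $\mathcal V$ has ES, then it is positively rigid.*

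*Proof.* Let $a>1$ be a skeleton element of a member of $\mathcal K$ with $a'=a^{\star\star}\ne a$. Then $a^\star\prec a'\prec a$. Any skeleton element $x$ with $a^\star\prec x\prec a$ is positive and central, with $x^\star=a^\star$. So $x=x^{\star\star}=a'$. Thus $a'$ is central and $a$ is its lower cover in the skeleton. By Lemma 3.1(3), $a\notin\langle a'\rangle$.

Let $f,g\colon\langle a\rangle\to D\in\mathcal K$ agree on $a'$. If $f(a')=1$, then $f(a)=g(a)=1$. Otherwise $f(a)\ne f(a')=f(a)^{\star\star}$ by Lemma 3.3. The first paragraph then shows that $f(a)$ is the lower cover of $f(a')$ in $S(D)$, and the same holds for $g(a)$. So $f=g$, and $\langle a'\rangle$ is a proper epic subalgebra of $\langle a\rangle$. ∎

For example, the chain with a negative, a positive, and a left-zero layer below $\{1\}$, in that order, is not positively rigid. So neither $\mathcal S$ nor its semilinear subvariety has ES.

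**Lemma 5.2.** *Let $\mathcal V$ be positively rigid, $A\in\mathcal K$, and $s\in S(A)\setminus\{1\}$. Then*
$$U=\{v\in S(A): s\preceq v\ \text{ or }\ s\in\langle v\rangle\}$$
*is a subalgebra and a $\preceq$-upset of $S(A)$. Consequently,*
$$w\in\langle s\rangle\ \text{ and }\ w\preceq v\preceq s\quad\Longrightarrow\quad s\in\langle v\rangle.\tag{5.1}$$
*If $s>1$ is central, then $\langle s\rangle$ is simple.*

*Proof.* By Lemma 3.1(1), $U$ is an upset. It therefore contains $v^\star$ whenever $v\in U$ is negative. Let $v\in U$ be positive, with $v^\star\prec s$. If $s\in\langle v\rangle$, then $s\in\langle v^\star\rangle$, because $v^{\star\star}=v$. Otherwise $v^\star\prec s\prec v$. Then $s$ is positive and $s^\star=v^\star$, so $s=s^{\star\star}=v$, which is absurd. Thus $U$ is a subalgebra.

Since $\langle s\rangle\subseteq U$, we obtain (5.1). If $s>1$ is central, then (5.1) and Lemma 3.1(3) show that every nonidentity element of $\langle s\rangle$ generates it. So $\langle s\rangle$ is simple. ∎

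### 5.2. Strong amalgamation

We say that a class $\mathcal P$ of prelattices *has ES* if, for every $Q\in\mathcal P$ and every subprelattice $P\subsetneq Q$, there are two distinct embeddings of $Q$ into one member of $\mathcal P$ that agree on $P$.

**Theorem 5.3.** *A variety $\mathcal V$ of semiconic idempotent residuated lattices has the strong amalgamation property if and only if it satisfies (A1)–(A4), it is positively rigid, and $\mathcal B_p$ has ES for every positive type $p$.*

*Proof.* Assume SAP. By Theorem 4.4 and Lemma 5.1, only the last condition needs proof. Let $P\subsetneq Q\in\mathcal B_p$, and let $E$ realize $Q$ at $s$. Since $\langle P\rangle\ne E$, there are distinct $f,g\colon E\to D\in\mathcal K$ that agree on $P$. They differ on $Q$, so $f(s)=g(s)\ne1$. As $\langle s\rangle$ is simple, $f(s)$ has type $p$. By Lemma 3.3, $f$ and $g$ restrict to the required embeddings.

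Conversely, assume the conditions, so that $\mathcal V$ has AP. Let $A$ be an epic subalgebra of $B\in\mathcal K$. We show that $A=B$.

*Step 1: congruences of $B$ are determined by their restrictions to $A$.* If $\theta_1$ and $\theta_2$ have the same restriction, amalgamate $B/\theta_1$ and $B/\theta_2$ over the common image of $A$. The two resulting maps from $B$ agree on $A$. They therefore coincide, and $\theta_1=\theta_2$.

*Step 2: $S(B)\subseteq A$.* Suppose $s\in S(B)\setminus A$. Take $U$ as in Lemma 5.2, and put $U'=\{v\in U:s\notin\langle v\rangle\}$. This is a subalgebra, and it is an upset by Lemma 3.1(1). For $T\in\{U,U'\}$, the set
$$G_T=\{y\in B:\gamma(y\wedge1)\in T\}$$
is a congruence filter: negative blocks are closed under meets, and $T$ is closed under inverses.

Every element of $U\setminus U'$ generates $s$, and so lies outside $A$. Hence $G_U\cap A=G_{U'}\cap A$. But $s$ or $s^\star$ is a negative element of $U\setminus U'$. Thus $G_U\ne G_{U'}$, contrary to Step 1.

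*Step 3: $A_s=B_s$ for $s\le1$.* Suppose not. Then $s$ is central, and $B_s\in\mathcal V$ by (D6). The Maksimova varieties have ES, so there are distinct homomorphisms $f,g\colon B_s\to Z$ that agree on $A_s$, where $Z\in\mathcal K$ is Brouwerian.

The congruence filters ${\uparrow}f^{-1}(1)$ and ${\uparrow}g^{-1}(1)$ of $B$ have the same intersection with $A$, so they are equal. Let $B'$ be the corresponding quotient. By (D6), $f$ and $g$ induce distinct embeddings of $B'_1$ into $Z$. In particular, $B'_1$ is nontrivial and $B'\in\mathcal K$.

Replace the unit block of $B'$ by $Z$. The resulting algebra lies in $\mathcal V$ by (A1). By (D4), $f$ and $g$ induce distinct homomorphisms of $B$ into it that agree on $A$. This is a contradiction.

*Step 4: $A_s=B_s$ for $s>1$.* Suppose not, and let $p$ be the type of $s$. Choose distinct embeddings $f,g\colon B_s\to P\in\mathcal B_p$ that agree on $A_s$. Let $B^0$ be the subalgebra of $B$ obtained by replacing $B_s$ with $\{s\}$. Amalgamate a realization of $P$ and $B^0$ over $\langle s\rangle$ in some $D\in\mathcal K$. By (D4) and (A3), the embedding of $B^0$ combines with each of $f$ and $g$ to give an embedding of $B$ into $D$. These are distinct and agree on $A$, again a contradiction. ∎

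Lattices have SAP, so Theorem 5.3 recovers the main theorem of [FG2]. Note that the classes of negative blocks need no condition beyond AP.

### 5.3. Craig interpolation

Given a V-formation $(A,B,C)$, call $(b,c)\in B\times C$ *interpolated* if $b\le a\le c$ for some $a\in A$. A class of prelattices has *weak superamalgamation* if, for each V-formation in the class and each pair $(b,c)$ that is not interpolated, some amalgam in the class satisfies $b\not\le c$.

**Theorem 5.4.** *A variety $\mathcal V$ of semiconic idempotent residuated lattices has the Craig interpolation property if and only if it satisfies (A1)–(A4), it is positively rigid, and the following hold for every positive type $p$.*

- **(C1)** *$\mathcal B_p$ has weak superamalgamation.*
- **(C2)** *If $\mathcal B_p$ has a nontrivial member, then in every member of $\mathcal K$ each skeleton element of type $p$ covers $1$ in the skeleton.*

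*Proof.* For a V-formation in $\mathcal V$, call $(b,c)$ *separated* if there are homomorphisms $f,g$ from $B,C$ into a member of $\mathcal V$ that agree on $A$ and satisfy $f(b)\not\le g(c)$. The codomain can always be chosen in $\mathcal K$.

**Necessity.** Assume CIP. Since $\beta$ is deducible from $\alpha$ iff $t^n(\alpha)\le\beta$ is valid for some $n$, deductive interpolation follows. So $\mathcal V$ has AP.

We claim that every pair that is not separated is interpolated; this is the usual link with superamalgamation (cf. [KO]). Regard the elements of $B$ and $C$ as variables, with those of $A$ shared. If $(b,c)$ is not separated, then $b\le c$ holds in the free algebra on $B\cup C$ modulo the equations true in $B$ and those true in $C$. By the description of congruence filters, there are negative terms $\delta_B$ over $B$ and $\delta_C$ over $C$, each with value $1$, such that $b\,\delta_B\delta_C\le c$ is valid in $\mathcal V$. A Craig interpolant for $b\,\delta_B\le c/\delta_C$, evaluated in $A$, interpolates $(b,c)$.

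Taking $B=C$ and $b=c\notin A$ shows that $\mathcal V$ has ES. So it is positively rigid by Lemma 5.1.

For (C1), let $(P,Q,R)$ be a V-formation in $\mathcal B_p$ with a pair $(b,c)$ that is not interpolated. Realize $Q$ and $R$ over $\langle P\rangle$, using Lemma 3.4. Any interpolant in $\langle P\rangle$ would lie in $P$, so $(b,c)$ is separated by maps into a member of $\mathcal K$. These maps do not send $s$ to $1$. By simplicity of $\langle s\rangle$ and Lemma 3.3, they give the required amalgam of blocks.

Suppose that (C2) fails. Then some $s$ of type $p$ satisfies $1<u<s$ in a skeleton. Put $A=\langle s\rangle$ and $B=\langle s,u\rangle$, and let $C$ realize a two-element block $\{c<s\}$. By Lemma 3.1(3), $A$ has no element strictly between $1$ and $s$, so $(u,c)$ is not interpolated.

Consider homomorphisms $f,g$ from $B,C$ into a member of $\mathcal K$ that agree on $A$. If $f(s)=1$, then $f(u)=g(c)=1$. Otherwise $f(u)$ is a skeleton element below $f(s)$ by Lemma 3.3, while $g(c)$ lies in the block of $f(s)$. In both cases $f(u)\le g(c)$. So $(u,c)$ is not separated, a contradiction.

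**Sufficiency.** Assume the conditions. We show that, in a V-formation of finitely generated members of $\mathcal V$, a pair $(b,c)$ that is not interpolated is separated. Applied to free algebras, this gives CIP.

Write $\le_G$ for the order modulo a congruence filter $G$. By Zorn's Lemma, choose a maximal pair $(G,H)$ of congruence filters of $B$ and $C$ such that no $a\in A$ satisfies $b\le_G a\le_H c$. Maximality gives:

- (i) for negative $x\in B\setminus G$, there are $a\in A$ and $n$ with $b\,t^n(x)\le_G a\le_H c$;
- (ii) for negative $y\in C\setminus H$, there are $a\in A$ and $n$ with $b\le_G a$ and $a\,t^n(y)\le_H c$.

We have $G\cap A=H\cap A$. Indeed, if the $x$ in (i) were in $H\cap A$, then $a/t^n(x)$ would interpolate modulo $(G,H)$. If the $y$ in (ii) were in $G\cap A$, then $a\,t^n(y)$ would.

Also, $G$ is meet irreducible. If $G=G_1\cap G_2$ with both filters larger, then the join of interpolants for $(G_1,H)$ and $(G_2,H)$ is one for $(G,H)$. The same argument with meets applies to $H$.

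Passing to quotients, we may assume that $A,B,C\in\mathcal K$ and that (i) and (ii) hold, for the actual orders, for all $x,y<1$. Suppose that $(b,c)$ is not separated. Then $b\le c$ in every amalgam, and amalgams exist by Theorem 4.4. In particular, $b,c\notin A$.

Suppose $b<1$. Applying (i) to $x=b$ gives $w\le a\le c$, where $w=t^n(b)$. Since $b\not\le a$, we have $w\ne b$. Thus $\gamma(b)$ is not central, so $b$ lies in the skeleton and $w\in\langle b\rangle$. Now $w\le a<b$, whence $w\preceq\gamma(a)\preceq b$. By (5.1), $b\in A$, a contradiction.

Therefore $b>1$, and so $c>1$. Put $s=\gamma(c)$, and apply (ii) to $y=s^\star$. We obtain $b\le a$ and $aw\le c$, where $w=t^n(s^\star)\in\langle s\rangle$. Since $a\not\le c$, we have $aw\ne a$ and $\gamma(a)\ge s$. By (2.1), $w\preceq\gamma(a)\preceq s$. So $s\in A$ by (5.1).

As $c\notin A$, the block $C_s$ is nontrivial. Since $1<b\le s$, condition (C2) gives $b\in B_s$.

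Finally, $B$ is essential over $A$. For any $x<1$ in $B$, (i) gives $b\,t^n(x)\ne b$ for some $n$. By (2.1), $\gamma(t^n(x))\preceq s$. Since $s$ is positive and central, $t^n(x)\le s^\star$. Thus every nontrivial congruence filter of $B$ contains $s^\star\in A$.

By (C1), some amalgam of $(A_s,B_s,C_s)$ in $\mathcal B_p$, where $p$ is the type of $s$, has $b\not\le c$. Lemma 4.3 extends it to an amalgam of $(A,B,C)$, a contradiction. ∎

In particular, $\mathcal R$ and its commutative subvariety lack CIP, since they violate (C2).

## 6. Commutative subvarieties

### 6.1. The classification

Commutative subvarieties of $\mathcal S$ are rigid, and their skeletons are odd Sugihara chains. The only crownian chain that occurs is the three-element one, $S_3$. There is thus just one negative type and one positive type.

We identify a prelattice $P$ with the bounded lattice $P^\bot$ when speaking of universal classes. Call $(\mathcal Z,\mathcal N,\mathcal P,\sigma,\tau)$ *admissible* if:

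- $\mathcal Z$ is a Maksimova variety;
- $\mathcal N\subseteq\mathcal Z$ is a nonempty universal class with AP;
- $\mathcal P$ is a nonempty universal class of prelattices with AP;
- $\sigma,\tau\in\{0,1\}$, and $\tau=0$ if $\mathcal Z$ is trivial;
- if $\sigma=1$, then $\mathcal P$ contains no proper prelattice, and either $\mathcal N$ is trivial or $\tau=1$.

Let $\mathcal K(\mathcal Z,\mathcal N,\mathcal P,\sigma,\tau)$ be the class of commutative FSI members $A$ of $\mathcal S$ such that:

- $A_1\in\mathcal Z$, $A_s\in\mathcal N$ for $s<1$, and $A_s\in\mathcal P$ for $s>1$;
- if $\sigma=0$, then $|S(A)|\le3$;
- if $\tau=0$, then $S(A)$ or $A_1$ is trivial.

**Theorem 6.1.** *Apart from the four Maksimova varieties, the commutative subvarieties of $\mathcal S$ with AP correspond bijectively to the admissible tuples. The variety of a tuple has $\mathcal K(\mathcal Z,\mathcal N,\mathcal P,\sigma,\tau)$ as its class of FSI members. It has SAP iff $\mathcal P$ has ES. It has CIP iff $\mathcal P$ has weak superamalgamation and either $\sigma=0$ or $\mathcal P$ is trivial.*

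*Proof.* Let $\mathcal V$ be commutative, not Brouwerian, and have AP. Let $\mathcal Z$ consist of its Brouwerian members, and let $\mathcal N,\mathcal P$ be its two block classes. Put $\sigma=1$ iff $S_3\lhd S_3$, and $\tau=1$ iff $S_3\lhd\mathbf 2$.

The block classes are closed under subalgebras and ultraproducts, and have AP by (A4). By (D6), $\mathcal N\subseteq\mathcal Z$. If $\sigma=1$, then Corollary 4.5(3) excludes proper prelattices. Suppose that, in addition, $\mathcal N$ is nontrivial. By (A1), $\mathcal V$ contains $S_3\boxplus S_3$ with a two-element block attached at the negative element $s$ of the second summand. Its quotient by ${\uparrow}s$ is $S_3\boxplus\mathbf 2$, so $\tau=1$. The tuple is therefore admissible, and (A1) identifies $\mathcal K$ with the associated class.

Conversely, the class associated with an admissible tuple is closed under subalgebras and ultraproducts. We check that it is closed under FSI images $h\colon A\to A'$.

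A homomorphism of an odd Sugihara chain identifies distinct elements only if it sends them to $1$. By Lemma 3.3, the non-unit blocks of $A'$ are thus copies of blocks of $A$ of the same sign. If $A'_1$ is nontrivial, it is a quotient of a nontrivial block $A_s$, where $s$ is the least skeleton element with $h(s)=1$. So $A'_1\in\mathcal Z$. Suppose that $S(A')$ is nontrivial too. If $s=1$, then $\tau=1$ by the definition of the class. If $s<1$, then $\sigma=1$ and $\mathcal N$ is nontrivial, so again $\tau=1$.

By Jónsson's Lemma, the class is exactly the class of FSI members of the variety it generates. The tuple can be recovered from this class, and the conditions of Corollary 4.5 hold by inspection. The remaining assertions follow from Theorems 5.3 and 5.4. ∎

### 6.2. Distributive varieties

We first determine the possible classes $\mathcal N$.

**Lemma 6.2.** *Exactly seven nonempty universal classes of Brouwerian algebras have AP: the four Maksimova varieties, and the classes of FSI members of the three nontrivial ones.*

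*Proof.* Write $L^+$ for $L$ with a new top. The algebras with at most two elements and the chains clearly have AP. If $D$ is an amalgam of FSI algebras, then so is the FSI algebra $D^+$, after redirecting $1$ to the new top. Thus all seven classes have AP.

Let $\mathcal N$ be a nontrivial universal class with AP, so that $\mathbf 2\in\mathcal N$. Put $\mathbf 3=\mathbf 2^+$. We claim the following for finite $L$ and $M$.

- (a) If $\mathbf 3,L^+\in\mathcal N$, then $L^{++}\in\mathcal N$.
- (b) If $\mathbf 2^2,L,M\in\mathcal N$, then $L\times M\in\mathcal N$.
- (c) If $(\mathbf 2^2)^+,L^+,M^+\in\mathcal N$, then $(L\times M)^+\in\mathcal N$.

For (a), amalgamate so that the coatom of $L^+$ is the bottom of $\mathbf 3$. The union of the two images is a subalgebra isomorphic to $L^{++}$.

For (b) and (c), we may assume that $L$ and $M$ are nontrivial. Let $d,e$ be the atoms of $\mathbf 2^2$, and let $w=d\vee e$. Amalgamate over $\{d,w,1\}$ and then over $\{e,w,1\}$, so that $L$ has bounds $d,w$ and $M$ has bounds $e,w$. For $x,x'\in L$ and $y,y'\in M$ we have $x\vee y=w$. Hence $(x,y)\mapsto x\wedge y$ is a lattice embedding, and
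$$(x'\wedge y')\to(x\wedge y)=(x'\to x)\wedge(y'\to y).$$
So the image of this embedding, together with $1$, is the required subalgebra.

We also use three direct calculations.

- If $x\vee y=1$ with $x,y<1$, then $x,y$ generate $\mathbf 2^2$.
- If $x=a\vee(a\to b)<1$, then $\{b,x,1\}\cong\mathbf 3$.
- If $(a\to b)\vee(b\to a)<1$, then $a\to b$ and $b\to a$ generate $(\mathbf 2^2)^+$.

Let $\mathcal W$ be the least Maksimova variety containing $\mathcal N$. We show that $\mathcal N$ contains all FSI members of $\mathcal W$. This is clear if $\mathcal W$ is the variety of generalized Boolean algebras. If $\mathcal W$ is the semilinear variety, then $\mathbf 3\in\mathcal N$, so (a) gives all finite chains and hence all chains.

In the remaining case, $(\mathbf 2^2)^+\in\mathcal N$. Every nontrivial finite algebra either has the form $M^+$ or embeds into a product of two smaller algebras. By induction, (a) and (c) give $L^+\in\mathcal N$ for all finite $L$. An FSI algebra $N$ embeds into $N^+$, and $N$ embeds into an ultraproduct of finite algebras $L_i$ by the finite embeddability property [MT]. Thus $N$ embeds into an ultraproduct of the $L_i^+$, and $N\in\mathcal N$.

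If $\mathbf 2^2\notin\mathcal N$, then every member of $\mathcal N$ is FSI, and we are done. Otherwise (b) gives all finite members of $\mathcal W$. These generate $\mathcal W$ as a universal class, so $\mathcal N=\mathcal W$. ∎

Next consider bounded distributive lattices with $\bot\ne\top$. Let
$$\mathcal C_2=\{\mathbf 2\},\qquad\mathcal C_3=\{\mathbf 2,\mathbf 3\},\qquad\mathcal C_4=\{\mathbf 2,\mathbf 3,\mathbf 2^2\},$$
up to isomorphism, and let $\mathcal C_\omega$ be the class of chains. For $J\subseteq\{\bot,\top\}$, let $\mathcal D_J$ consist of the lattices in which $\bot$ is meet irreducible unless $\bot\in J$, and $\top$ is join irreducible unless $\top\in J$.

**Lemma 6.3.** *These eight classes are the only nonempty universal classes of nontrivial bounded distributive lattices with AP. Viewed as classes of prelattices, five of them contain no proper prelattice. Only $\mathcal C_2$ and $\mathcal C_\omega$ have ES, and both have weak superamalgamation.*

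*Proof.* AP is immediate for the first four classes. For $\mathcal D_J$, delete the bounds outside $J$, amalgamate as distributive lattices preserving the remaining bounds, and restore the deleted ones.

Let $\mathcal P$ be a class as in the statement. If it omits the four-element chain, it is $\mathcal C_2$, $\mathcal C_3$, or $\mathcal C_4$. Otherwise repeated amalgamation gives all finite chains. Suppose further that $\mathcal P\ne\mathcal C_\omega$.

Say that $J$ *occurs* if some member has incomparable $x,y$ with $\{x\wedge y,x\vee y\}\cap\{\bot,\top\}=J$. Suppose that $J$ occurs, and that $u<x<v$ in some member, with $\{u,v\}\cap\{\bot,\top\}=J$. By AP, $x$ has a complement in $[u,v]$ in some extension in $\mathcal P$.

Subsets of occurring sets occur. Indeed, if $y$ complements $x$ in $[\bot,v]$, amalgamate with a chain to insert $u$ with $\bot<u<x$. Then $y\vee u$ complements $x$ in $[u,v]$. The argument for $\top$ is dual.

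If $\{\bot\}$ and $\{\top\}$ occur, then so does their union. Take $\bot<x<w<\top$, a complement $y$ of $x$ in $[\bot,w]$, and a complement $y'$ of $w$ in $[x,\top]$. Then $y\wedge y'=\bot$ and $y\vee y'=\top$.

There is therefore a largest occurring $J$, and $\mathcal P\subseteq\mathcal D_J$. Take a chain $u=c_0<\dots<c_n=v$ with $\{u,v\}\cap\{\bot,\top\}=J$, and adjoin complements of the $c_i$ in $[u,v]$. This produces a Boolean lattice with $n$ atoms and bounds $u,v$. Every finite member of $\mathcal D_J$ embeds into such a lattice with $\bot,\top$ included. By local finiteness, $\mathcal P=\mathcal D_J$.

The classes without proper prelattices are $\mathcal C_2,\mathcal C_3,\mathcal C_\omega,\mathcal D_\emptyset$, and $\mathcal D_{\{\top\}}$. ES fails in $\mathcal C_3$ for $\mathbf 2\le\mathbf 3$. It fails in $\mathcal C_4$ and each $\mathcal D_J$ because relative complements are unique.

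For a V-formation $(P,Q,R)$ of chains, place the new elements of $R$ below those of $Q$ in each gap of $P$. In this amalgam, $b\le c$ holds only for interpolated pairs. So $\mathcal C_\omega$ has weak superamalgamation, as trivially does $\mathcal C_2$. Taking $Q=R$ and $b=c$ shows that weak superamalgamation implies ES. ∎

**Theorem 6.4.** *Exactly 347 varieties of distributive commutative semiconic idempotent residuated lattices have the amalgamation property. Exactly 104 have the strong amalgamation property, and exactly 85 have the Craig interpolation property.*

*Proof.* The variety of an admissible tuple is distributive iff $P^\bot$ is distributive for every $P\in\mathcal P$. By Lemma 6.2, the four choices of $\mathcal Z$ admit $1,3,5,7$ choices of $\mathcal N$, respectively. This gives 16 pairs, of which 15 have $\mathcal Z$ nontrivial and 4 have $\mathcal N$ trivial.

So there are $16+15=31$ choices of $(\mathcal Z,\mathcal N,\tau)$ when $\sigma=0$, and $4+15=19$ when $\sigma=1$. Theorem 6.1 and Lemma 6.3 give the following totals.

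| | AP | SAP | CIP |
|---|---|---|---|
| Brouwerian | $4$ | $4$ | $4$ |
| $\sigma=0$ | $31\cdot8$ | $31\cdot2$ | $31\cdot2$ |
| $\sigma=1$ | $19\cdot5$ | $19\cdot2$ | $19\cdot1$ |
| Total | $347$ | $104$ | $85$ |

∎

Restricting all parameters to the semilinear case gives $3+(11+8)\cdot3=60$ varieties with AP, in agreement with [FMS].

### 6.3. Continuum many varieties with Craig interpolation

Only three varieties of lattices have AP [DJ]. The parameter $\mathcal P$, however, need only be a universal class, and these are far more plentiful.

For an odd prime $q$, let $\mathrm{Sub}_q$ be the subspace lattice of $\mathbb F_q^4$. We use projective terminology for its elements. Recall that a projective plane over a prime field is generated by any four points, no three of which are collinear.

**Lemma 6.5.**
1. *If $\mathrm{Sub}_q$ embeds into $\mathrm{Sub}_{q'}$, then $q=q'$.*
2. *If two sublattices $X,Y$ of $\mathrm{Sub}_q$ together contain every line, then one of them is $\mathrm{Sub}_q$.*

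*Proof.* (1) The two lattices have the same length, so an embedding preserves dimension. It therefore embeds a plane over $\mathbb F_q$ into a plane over $\mathbb F_{q'}$, and the latter has no proper subplane.

(2) Each point lies on at least three lines, two of which belong to the same sublattice. So each point belongs to $X$ or $Y$.

A plane has $q^2+q+1>2(q+2)$ points, so more than $q+2$ of them belong to the same sublattice. These points are not contained in a line together with one further point. They therefore include four points with no three collinear, and that sublattice contains all points of the plane.

Hence one sublattice, say $X$, contains all points of two distinct planes. Every other point is the intersection of two lines, each of which meets these planes in two distinct points. Thus $X$ contains all points, and $X=\mathrm{Sub}_q$. ∎

For a set $\Pi$ of odd primes, let $\mathcal L_\Pi$ be the class of lattices with top that have no sublattice isomorphic to $\mathrm{Sub}_q$ for any $q\in\Pi$. This is a universal class.

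**Lemma 6.6.** *Every V-formation $(P,Q,R)$ in $\mathcal L_\Pi$ has an amalgam in $\mathcal L_\Pi$ in which $b\le c$, for $b\in Q$ and $c\in R$, holds only if $(b,c)$ is interpolated.*

*Proof.* Assume $Q\cap R=P$. Following Jónsson [Jon], order $Q\cup R$ by the orders of $Q$ and $R$ and the comparabilities forced through $P$. The joins and meets of $Q$ and $R$ remain joins and meets in this poset. Its MacNeille completion is therefore a lattice amalgam with the stated order property.

Let $D$ be the pushout of $Q$ and $R$ over $P$ in the variety of lattices. It maps to this completion, so it too is an amalgam with the order property. Its top is that of $P$.

We claim that every element $w\in D$ that is both join reducible and meet reducible lies in $Q\cup R$. This is a special case of Dean's theorem [Dean], and we give a proof by doubling. Suppose that $w\notin Q\cup R$ and
$$w=x_1\vee x_2=y_1\wedge y_2,\qquad x_i<w<y_j.$$
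Form a lattice $D[w]$ by replacing $w$ with two elements $w^-<w^+$. Let $\kappa\colon D[w]\to D$ be the homomorphism that identifies them.

Since $w\notin Q\cup R$, both $Q$ and $R$ are sublattices of $D[w]$. The pushout property gives a homomorphism $\rho\colon D\to D[w]$ fixing $Q\cup R$, and $\kappa\rho$ is the identity. So $\rho$ fixes every element other than $w$. Computing in $D[w]$, we get both $\rho(w)=x_1\vee x_2=w^-$ and $\rho(w)=y_1\wedge y_2=w^+$. This contradiction proves the claim.

Now suppose that $D$ has a sublattice $M\cong\mathrm{Sub}_q$ with $q\in\Pi$. Each line of $M$ is a join of two points and a meet of two planes, so it lies in $Q\cup R$. Applying Lemma 6.5(2) to $M\cap Q$ and $M\cap R$ gives $M\subseteq Q$ or $M\subseteq R$. Both are impossible, so $D\in\mathcal L_\Pi$. ∎

**Theorem 6.7.** *There are continuum many varieties of commutative semiconic idempotent residuated lattices with both the strong amalgamation property and the Craig interpolation property.*

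*Proof.* By Lemma 6.6, $\mathcal L_\Pi$ has AP and weak superamalgamation, and hence ES. Take $\mathcal Z=\mathcal N$ to be the variety of all Brouwerian algebras. Then $(\mathcal Z,\mathcal N,\mathcal L_\Pi,0,1)$ is admissible, and its variety has SAP and CIP by Theorem 6.1.

By Lemma 6.5(1), $\mathrm{Sub}_q\in\mathcal L_\Pi$ iff $q\notin\Pi$. So distinct sets $\Pi$ give distinct varieties. ∎

Residuated lattices are the $\mathbf{FL}$-algebras satisfying $0=1$, and idempotence corresponds to contraction and mingle. The bridge theorems of Section 2.1 therefore give the logical form of this result.

**Corollary 6.8.** *Continuum many axiomatic extensions of $\mathbf{sCI}$ with exchange have Craig interpolation, deductive interpolation, and the projective Beth definability property. The same therefore holds for $\mathbf{FL_e}$ with contraction and mingle.*
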